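\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dr}{\,\mathrm{d}\mathbf{r}}
\newcommand{\jp}{\mathbf{j}_{\mathrm{p}}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Hardy}{\mathcal{H}^1}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
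\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Necessary and sufficient conditions for fermion $N$-representability\\ of a density and a paramagnetic current density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which pairs of a density $\rho$ and a paramagnetic current density $\jp$ belong to an $N$-fermion state of finite kinetic energy. This happens exactly when the von Weizs\"acker energy and $\int|\jp|^2/\rho$ are finite and $\nabla\times\jp$ lies in the real Hardy space. The same three conditions characterize mixed states for every $N$, pure states for $N\geq2$, and Slater determinants for $N\geq4$. Neither restriction on $N$ can be relaxed: four orbitals always suffice, whereas three can fail even for a continuous vorticity. We also determine the least mixed-state kinetic energy up to a universal factor, and we extend the determinantal theorem of Lieb and Schrader, under their hypotheses, to the open case $N=3$.
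\end{abstract}

\maketitle

\section{Introduction}

A variational principle of density-functional type requires knowledge of which values of its basic variables come from an $N$-fermion state. This is an $N$-representability problem~\cite{Coleman}. When the only variable is the density $\rho$, the answer is complete. A nonnegative $\rho$ of integral $N$ belongs to a state of finite kinetic energy exactly when $\sqrt\rho\in H^1(\RR^3)$, and the state may then be taken to be a Slater determinant~\cite{Harriman,Lieb}.

Current-density functional theory (CDFT)~\cite{VR} has the paramagnetic current density $\jp$ as a second variable, and here the known necessary and sufficient conditions do not meet. Tellgren, Kvaal, and Helgaker~\cite{TKH} constructed a mixed state of finite kinetic energy when $\sqrt\rho\in H^1$, $\int|\jp|^2/\rho<\infty$, and
\begin{equation}
\int(1+r^2)\,\rho\,|\nabla(\jp/\rho)|^2\dr<\infty. \label{eq:TKH}
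\end{equation}
Lieb and Schrader~\cite{LS} obtained a determinant of finite kinetic energy for $N\geq4$ when the vorticity $\nabla\times(\jp/\rho)$ and its derivatives obey pointwise decay bounds. They gave a counterexample for $N=2$ and left $N=3$ open. Gontier~\cite{Gontier} treated the analogous problem with a prescribed spin density. Csirik, Laestadius, and Tellgren~\cite{CLT} proposed to replace Eq.~\eqref{eq:TKH} by integrability of $\rho|\nabla(\jp/\rho)|$ in some gauge; we return to this condition in Section~\ref{sec:example}. As recorded in Refs.~\cite{CLT,CLPT}, no characterization of the representable pairs has been available, and it has been unknown whether pure and mixed states give the same pairs.

In this paper we settle both questions. A pair $(\rho,\jp)$ with $\rho\geq0$ and $\int\rho=N$ belongs to a mixed state of finite kinetic energy if and only if
\begin{equation}
\sqrt\rho\in H^1(\RR^3),\qquad \int\frac{|\jp|^2}{\rho}\dr<\infty,\qquad \nabla\times\jp\in\Hardy(\RR^3), \label{eq:conditions}
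\end{equation}
where $\Hardy$ is the real Hardy space. The state can be chosen pure if $N\geq2$ and determinantal if $N\geq4$ (Theorem~\ref{thm:main}), and both thresholds are sharp (Theorem~\ref{thm:three}). Nothing else is assumed about smoothness, decay, or the zeros of $\rho$.

Necessity follows quickly from the div--curl theorem of Coifman, Lions, Meyer, and Semmes~\cite{CLMS}. The main work is to show sufficiency with only four orbitals. We approximate the velocity field by Lipschitz fields that agree with it on growing sets, a device due to Acerbi and Fusco~\cite{AF}, and pass from one approximation to the next by an extension theorem. That theorem is a quantitative relative of the results of Narasimhan and Ramanan~\cite{NR} and Gromov~\cite{Gromov} on inducing a given connection or differential form, and of Lipschitz extension into Heisenberg groups~\cite{WY}. As in Ref.~\cite{LS}, orthogonality comes from the theorem of Lazarev and Lieb~\cite{LL}. The counterexample for three orbitals uses oscillations in the way Suragan~\cite{Suragan} recently did for the Jacobian equation.

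Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:necessary} derives the necessary conditions. In Section~\ref{sec:four} we construct the orbitals and prove the main theorem. Section~\ref{sec:three} concerns three orbitals, and Section~\ref{sec:discussion} discusses consequences and limitations. Appendix~\ref{app:facts} states the published results that we use. Appendices~\ref{app:extension} and~\ref{app:three} contain the two longer proofs.

\section{Background}
\label{sec:background}

We consider spinless fermions in atomic units; spin is discussed in Section~\ref{sec:discussion}. The one-particle reduced density matrices (1-rdms) of mixed $N$-fermion states are exactly the operators $D$ on $L^2(\RR^3)$ with $0\leq D\leq1$ and $\tr D=N$~\cite{Coleman}. Write $D=\sum_k|\phi_k\rangle\langle\phi_k|$, where the orbitals need be neither normalized nor orthogonal. The kinetic energy is $T[D]=\frac12\sum_k\|\nabla\phi_k\|_2^2$. When it is finite, the density and the paramagnetic current density are
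\begin{equation}
\rho=\sum_k|\phi_k|^2,\qquad \jp=\sum_k\Im(\phi_k^*\nabla\phi_k),
\end{equation}
independently of the decomposition; see Ref.~\cite{TKH} for a careful treatment. The extended Kohn--Sham kinetic energy is
\begin{equation}
\bar T_s[\rho,\jp]=\inf_{D\mapsto(\rho,\jp)}T[D],
\end{equation}
with the value $+\infty$ if no such 1-rdm of finite kinetic energy exists. By Hardy's inequality, the constrained-search functional of CDFT, which includes the Coulomb repulsion, is finite on the same set.

We collect finitely many orbitals in a map $\Phi=(\phi_1,\dots,\phi_M):\RR^3\to\CC^M$ and write
\begin{equation}
\J(\Phi)=\Im\ip{\Phi}{\nabla\Phi}.
\end{equation}
Here $\ip{\cdot}{\cdot}$ is the inner product of $\CC^M$, antilinear in its first argument. We say that $\Phi$ \emph{reproduces} $(\rho,\jp)$ if $|\Phi|^2=\rho$ and $\J(\Phi)=\jp$ almost everywhere (a.e.). For a scalar function $\psi$,
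\begin{equation}
\J(\psi\Phi)=|\Phi|^2\J(\psi)+|\psi|^2\J(\Phi). \label{eq:product}
\end{equation}

Fix a smooth $\varphi\geq0$ of integral one, supported in the unit ball and positive in its interior, and put $\varphi_t(\br)=t^{-3}\varphi(\br/t)$. The Hardy space $\Hardy$ consists of the $g\in L^1(\RR^3)$ for which
\begin{equation}
\|g\|_{\Hardy}=\int\sup_{t>0}|(\varphi_t*g)(\br)|\dr
\end{equation}
is finite. It should not be confused with the Sobolev space $H^1$. For vector fields the definition applies to each component. We set
\begin{equation}
\En[\rho,\jp]=\frac12\int|\nabla\sqrt\rho|^2\dr+\frac12\int\frac{|\jp|^2}{\rho}\dr+\|\nabla\times\jp\|_{\Hardy},
\end{equation}
so that Eq.~\eqref{eq:conditions} reads $\En<\infty$. Finiteness of the second term includes the requirement that $\jp=0$ a.e.\ where $\rho=0$. It implies $\jp\in L^1$, and the curl is taken in the sense of distributions.

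Unless stated otherwise, $C$ denotes a universal constant that may change from line to line. The labels (A1)--(A7) refer to Appendix~\ref{app:facts}.

\section{Necessary conditions}
\label{sec:necessary}

\subsection{The curl of the current}

\begin{theorem}\label{thm:necessary}
If $D\geq0$ has finite trace and kinetic energy and $D\mapsto(\rho,\jp)$, then $\En[\rho,\jp]\leq C\,T[D]$.
\end{theorem}

\begin{proof}
Since $\sum_k\phi_k^*\nabla\phi_k=\frac12\nabla\rho+\rmi\jp$, the Cauchy--Schwarz inequality gives the familiar bound $|\nabla\sqrt\rho|^2+|\jp|^2/\rho\leq\sum_k|\nabla\phi_k|^2$. Moreover,
\begin{equation}
\nabla\times\jp=\sum_k\Im(\nabla\phi_k^*\times\nabla\phi_k)=2\sum_k\nabla\Re\phi_k\times\nabla\Im\phi_k. \label{eq:curl}
\end{equation}
By (A1), the $k$th term has Hardy norm at most $C\|\nabla\phi_k\|_2^2$.
\end{proof}

\subsection{An integrable vorticity is not enough}
\label{sec:example}

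It is known that the kinetic energy controls $\int\rho\,|\nabla\times(\jp/\rho)|$~\cite{ST,CLT}. The following example shows that the Hardy condition is a further restriction.

Let $\sqrt\rho\in C_c^\infty(\RR^3)$ equal one near the origin. Let $\jp=\rho\bv$ with $\bv=(0,g(r_1),0)$, where $g(t)=0$ for $t\leq0$, $g$ is smooth for $t>0$, and $g(t)=1/\log(1/t)$ for small $t>0$. Then $\bv$ is continuous and $\int\rho(|\bv|^2+|\nabla\bv|)\dr<\infty$. Near the origin, the third component of $\nabla\times\jp$ is $g'(r_1)\geq0$. At a point near the origin with $r_1=-t<0$, its convolution with $\varphi_{5t}$ is at least a positive constant times
\[
\frac{g(t)}{t}=\frac{1}{t\log(1/t)},
\]
which is not integrable at $t=0$. By Theorem~\ref{thm:necessary}, this pair has no state of finite kinetic energy.

The example satisfies the hypotheses of the representability theorem in Sec.~3.2 of the arXiv version of Ref.~\cite{CLT}. That theorem therefore cannot hold in the generality stated there. We make no use of it.

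\section{Four orbitals for a prescribed density and paramagnetic current density}
\label{sec:four}

Throughout this section, $\rho\geq0$ has a finite nonzero integral, $\En=\En[\rho,\jp]$ is finite, and $f=\sqrt\rho$. We look for orbitals of the form $\Phi=\psi u$, where $\psi$ is a scalar function of modulus $f$ and $u$ is a unit vector in $\CC^4$. The factor $\psi$ will carry the pure-gauge part of the current, and $u$ the remainder.

\subsection{The choice of gauge}

\begin{lemma}\label{lem:gauge}
There are $\psi\in H^1(\RR^3)$ with $|\psi|=f$ and $h\geq0$ with $\|h\|_2^2\leq C\En$ such that, with $\bk=\jp-\J(\psi)$,
\begin{subequations}\label{eq:pointwise}
\begin{align}
|\bk(\br)|&\leq f(\br)h(\br),\\
|\psi(\br)-\psi(\bs)|&\leq|\br-\bs|\,\bigl(h(\br)+h(\bs)\bigr),\\
|\bk(\br)-\bk(\bs)|&\leq|\br-\bs|\,\bigl(h(\br)^2+h(\bs)^2\bigr)
\end{align}
\end{subequations}
for all $\br,\bs$ outside a null set.
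\end{lemma}

\begin{proof}
Let $\bw=\jp/f$ where $f>0$ and $\bw=0$ elsewhere. Let $\bw_0$ be the orthogonal projection of $\bw$ in $L^2$ onto the closure of $\{f\nabla\theta:\theta\in C_c^\infty(\RR^3;\RR)\}$, and choose $\theta_n$ with $f\nabla\theta_n\to\bw_0$. The functions $\psi_n=f\rme^{\rmi\theta_n}$ satisfy $\|\nabla\psi_n\|_2^2=\|\nabla f\|_2^2+\|f\nabla\theta_n\|_2^2$. A subsequence therefore converges weakly in $H^1$ and a.e., hence also in $L^2$ by dominated convergence. Its limit $\psi$ satisfies
\[
|\psi|=f,\qquad \|\nabla\psi\|_2^2\leq2\En,\qquad \J(\psi)=\lim_n f^2\nabla\theta_n=f\bw_0.
\]

Thus $\bk=f(\bw-\bw_0)$. This field lies in $L^1\cap L^{3/2}$, and it is divergence free because $\bw-\bw_0$ is orthogonal to every $f\nabla\theta$. Theorem~\ref{thm:necessary}, applied to $|\psi\rangle\langle\psi|$, gives $\|\nabla\times\bk\|_{\Hardy}\leq C\En$. Since $-\Delta\bk=\nabla\times(\nabla\times\bk)$, every first derivative of $\bk$ is a linear combination of double Riesz transforms of the components of $\nabla\times\bk$. Hence $\|\nabla\bk\|_{\Hardy}\leq C\En$ by (A2).

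Apply (A3) to $\bk$ and (A4) to $\psi$, and call the resulting functions $g\in L^1$ and $h_1\in L^2$. Then $h=|\bw-\bw_0|+h_1+\sqrt g$ has the required properties.
\end{proof}

\subsection{Lipschitz velocity fields}

It is convenient to carry along with $u$ a unitary matrix $U$ that has $u$ as its first column. We write $u=Ue_0$ with $e_0=(1,0,0,0)^{\mathrm T}$.

\begin{definition}
A field $\bv:\RR^3\to\RR^3$ is \emph{$\lambda$-regular} if $|\bv|\leq\lambda$ and $\Lip\bv\leq\lambda^2$. A pair $(U,\bv)$ is $\lambda$-regular if, in addition, $U:\RR^3\to\mathrm U(4)$ satisfies $\Lip U\leq\lambda$ and $\J(Ue_0)=\bv$ a.e.
\end{definition}

The next property will be needed to make the orbitals orthogonal.

\begin{definition}
Let $\Phi\in H^1_{\mathrm{loc}}(\RR^3;\CC^M)$. On $\{\Phi\neq0\}$, put $P=\Phi\Phi^\dag/|\Phi|^2$ and define $\nabla P$ a.e.\ by the chain rule. We call $\Phi$ \emph{nondegenerate} on a subset of $\{\Phi\neq0\}$ if the linear map $\bc\mapsto\bc\cdot\nabla P$ on $\RR^3$ is injective at almost every point of that subset.
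\end{definition}

The following extension theorem is proved in Appendix~\ref{app:extension}.

\begin{theorem}\label{thm:extension}
There is a universal constant $\Lambda\geq2$ with the following property. Let the pair $(U,\bv)$ and the field $\bv'$ be $\lambda$-regular, and let $\bv'=\bv$ on a closed, possibly empty, set $E$. Then there is a map $U'$ such that $(U',\bv')$ is $\Lambda\lambda$-regular, $U'=U$ on $E$, and $U'e_0$ is nondegenerate on $\RR^3\setminus E$.
\end{theorem}

\subsection{The orbitals}

\begin{theorem}\label{thm:four}
There is a $\Phi\in H^1(\RR^3;\CC^4)$ that reproduces $(\rho,\jp)$, is nondegenerate on $\{\rho>0\}$, and satisfies $\|\nabla\Phi\|_2^2\leq C\En$.
\end{theorem}

\begin{proof}
Take $\psi$, $\bk$, $h$ from Lemma~\ref{lem:gauge}, and discard a null set outside which $h$ is finite, $|\psi|=f$, and Eqs.~\eqref{eq:pointwise} hold. Let $X$ be the set of remaining points with $f>0$, and put $\bv=\bk/\rho$ on $X$.

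Suppose that $h\leq\mu f$ at $\br,\bs\in X$, labelled so that $f(\bs)\leq f(\br)$. Then $|\bv|\leq\mu$ at both points, and $|f(\br)-f(\bs)|\leq2\mu f(\br)|\br-\bs|$. Consequently,
\begin{equation}
|\bv(\br)-\bv(\bs)|\leq\frac{|\bk(\br)-\bk(\bs)|}{\rho(\br)}+|\bv(\bs)|\,\frac{|\rho(\br)-\rho(\bs)|}{\rho(\br)}\leq6\mu^2|\br-\bs|. \label{eq:vlip}
\end{equation}

Let $\lambda_0^2=\En/\int\rho$ and $\lambda_n=\Lambda^n\lambda_0$. Define $G_0=\emptyset$ and
\[
G_n=\{\br\in X:3h(\br)\leq\lambda_nf(\br)\},\qquad n\geq1.
\]
These sets increase to $X$. Let $E_n$ be the closure of $G_n$. By Eq.~\eqref{eq:vlip} and Kirszbraun's theorem, followed by projection onto the ball of radius $\lambda_n$, the restriction of $\bv$ to $G_n$ extends to a $\lambda_n$-regular field $\bv_n$ on $\RR^3$. We take $\bv_0=0$. By continuity, $\bv_{n+1}=\bv_n$ on $E_n$.

Start from $U_0=I$ and apply Theorem~\ref{thm:extension} repeatedly, with $\lambda=\lambda_{n+1}$ and $E=E_n$ in the step from $n$ to $n+1$. We obtain $\lambda_{n+1}$-regular pairs $(U_n,\bv_n)$ with $U_{n+1}=U_n$ on $E_n$. We may therefore define $u=U_ne_0$ on $E_n$ for all $n$. Set $\Phi=\psi u$ on $X$ and $\Phi=0$ elsewhere.

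For $\br,\bs\in X$, let $n\geq1$ be the smallest index with $\br,\bs\in G_n$. Then
\[
|u(\br)-u(\bs)|\leq\lambda_{n+1}|\br-\bs|\leq\Lambda^2\Bigl(\lambda_0+3\frac{h(\br)}{f(\br)}+3\frac{h(\bs)}{f(\bs)}\Bigr)|\br-\bs|.
\]
If $f(\bs)\leq f(\br)$, it follows that
\begin{align*}
|\Phi(\br)-\Phi(\bs)|&\leq|\psi(\br)-\psi(\bs)|+f(\bs)|u(\br)-u(\bs)|\\
&\leq C|\br-\bs|\,\bigl(h(\br)+h(\bs)+\lambda_0f(\bs)\bigr).
\end{align*}
The last bound also holds when $f(\bs)=0$, for then $|\Phi(\br)-\Phi(\bs)|=|\psi(\br)-\psi(\bs)|$. By (A4), $\Phi\in H^1$ and $\|\nabla\Phi\|_2^2\leq C\|h+\lambda_0f\|_2^2\leq C\En$.

On $X\cap E_n$, the map $\Phi$ coincides with $\psi U_ne_0\in H^1$, so the two gradients agree a.e.\ there by (A5). Equation~\eqref{eq:product} gives $\J(\Phi)=\J(\psi)+\rho\bv_n=\jp$ a.e.\ on $G_n$. Where $\rho=0$, both $\J(\Phi)$ and $\jp$ vanish. Finally, $\Phi$ inherits nondegeneracy from $U_ne_0$ on $X\cap(E_n\setminus E_{n-1})$, and these sets cover $X$.
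\end{proof}

\subsection{Orthonormality}

Multiplying one orbital by a phase usually changes the current. If the phase is a function of that orbital's share of the density, however, the change is a pure gauge and can be undone.

\begin{lemma}\label{lem:phases}
Let $\Phi\in H^1(\RR^3;\CC^M)$ reproduce $(\rho,\jp)$, and let $\eta_k=|\phi_k|^2/\rho$. Suppose that $\nabla\eta_k\neq0$ a.e.\ on $\{\rho>0\}$ for $k<M$. Then the orbitals can be multiplied by phase factors, with phases that are smooth functions of $\eta_1,\dots,\eta_{M-1}$, so that they become mutually orthogonal, remain in $H^1$, and still reproduce $(\rho,\jp)$.
\end{lemma}

\begin{proof}
Fix $k<M$. On $\{\rho>1/n\}$, the function $\eta_k$ agrees with $|\phi_k|^2/\max(\rho,1/n)\in H^1$. By (A5), the preimage under $\eta_k$ of a null set is therefore null. For $l\neq k$, the image under $\eta_k$ of the complex measure $\phi_l^*\phi_k\dr$ thus has a density in $L^1([0,1])$. By (A6), there is a smooth real $\sigma$ with
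\[
\int\rme^{\rmi\sigma(\eta_k)}\phi_l^*\phi_k\dr=0\qquad\text{for all }l\neq k.
\]
Let $\theta(t)=\int_0^tt'\sigma'(t')\,\mathrm dt'$. Multiply $\phi_k$ by $\rme^{\rmi\sigma(\eta_k)}$, and then multiply all the orbitals by $\rme^{-\rmi\theta(\eta_k)}$. This operation is given by a map of $\CC^M$ that is homogeneous of degree one and smooth away from zero. The map is Lipschitz, so it preserves $H^1$. The current changes by
\[
\rho\,[\eta_k\sigma'(\eta_k)-\theta'(\eta_k)]\nabla\eta_k=0.
\]
The new $\phi_k$ is orthogonal to all other orbitals. Every $\eta_l$ is unchanged, and so is every overlap that does not involve $\phi_k$. It remains to do this for $k=1,\dots,M-1$ in turn.
\end{proof}

\begin{theorem}\label{thm:orthonormal}
Let $N=\int\rho$. For every $M\geq4$, there are orthonormal $\chi_1,\dots,\chi_M\in H^1(\RR^3)$ such that $\sqrt{N/M}\,(\chi_1,\dots,\chi_M)$ reproduces $(\rho,\jp)$.
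\end{theorem}

\begin{proof}
Append $M-4$ zero components to the map of Theorem~\ref{thm:four}. A constant unitary transformation of $\CC^M$ preserves the density, the current, and nondegeneracy, so we may assume that the overlap matrix is diagonal. For $\alpha\in[0,2\pi]^M$, apply the further unitary transformation
\[
\tilde\phi_k=M^{-1/2}\sum_{l=1}^M\rme^{\rmi\alpha_l+2\pi\rmi kl/M}\phi_l.
\]
Each $\tilde\phi_k$ has squared norm $N/M$, and its share of the density satisfies
\begin{equation}
\nabla\tilde\eta_k=\frac1M\sum_{l\neq m}\rme^{\rmi(\alpha_l-\alpha_m)+2\pi\rmi k(l-m)/M}\,\nabla P_{lm}. \label{eq:trig}
\end{equation}
A directional derivative of $P$ is a traceless Hermitian matrix of rank at most two. The diagonal matrices of this kind form a finite union of lines, whereas the directional derivatives fill a three-dimensional space. Hence some off-diagonal $\nabla P_{lm}$ is nonzero at almost every point with $\rho>0$. At such a point, Eq.~\eqref{eq:trig} is a nonzero trigonometric polynomial in $\alpha$, so it vanishes only for a null set of $\alpha$. By Fubini's theorem, the $\tilde\phi_k$ satisfy the hypothesis of Lemma~\ref{lem:phases} for almost every $\alpha$. That lemma makes them orthogonal without changing their norms.
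\end{proof}

\subsection{The $N$-particle states and their kinetic energy}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $N\geq1$ be an integer, let $\rho\geq0$ have integral $N$, and let $\jp$ be a measurable vector field. The following statements are equivalent:
\begin{enumerate}
\item $\sqrt\rho\in H^1$, $\int|\jp|^2/\rho<\infty$, and $\nabla\times\jp\in\Hardy$.
\item $(\rho,\jp)$ belongs to a mixed $N$-fermion state of finite kinetic energy.
\item (For $N\geq2$.) $(\rho,\jp)$ belongs to a pure $N$-fermion state of finite kinetic energy.
\item (For $N\geq4$.) $(\rho,\jp)$ belongs to a Slater determinant of finite kinetic energy.
\end{enumerate}
Moreover, with a constant $C$ independent of $N$, $\rho$, and $\jp$,
\begin{equation}
\frac1C\Bigl(\En[\rho,\jp]+\int\rho^{5/3}\dr\Bigr)\leq\bar T_s[\rho,\jp]\leq C\Bigl(\En[\rho,\jp]+\int\rho^{5/3}\dr\Bigr). \label{eq:twosided}
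\end{equation}
\end{theorem}

\begin{proof}
Each of statements 2--4 implies statement 1 by Theorem~\ref{thm:necessary}. Conversely, assume statement 1 and use Theorem~\ref{thm:orthonormal}. For $N\geq4$, take $M=N$ and the normalized determinant $\chi_1\wedge\dots\wedge\chi_N$. For $N\geq2$, take $M=2N$ and
\[
\Psi=\tfrac1{\sqrt2}\bigl(\chi_1\wedge\dots\wedge\chi_N+\chi_{N+1}\wedge\dots\wedge\chi_{2N}\bigr).
\]
The two determinants differ in at least two orbitals, so the 1-rdm of $\Psi$ is $\frac12\sum_{k=1}^{2N}|\chi_k\rangle\langle\chi_k|$, as required. For $N=1$, take $M=4$ and the mixed state $\frac14\sum_k|\chi_k\rangle\langle\chi_k|$.

The lower bound in Eq.~\eqref{eq:twosided} follows from Theorem~\ref{thm:necessary} and the Lieb--Thirring inequality (A7). For the upper bound, let $\En<\infty$. Following the strategy of Ref.~\cite{CLT}, we multiply the density matrix $D_0$ of (A7) by a kernel that carries the current. After averaging $D_0$ with its complex conjugate, we may write $D_0=\sum_n|g_n\rangle\langle g_n|$ with real $g_n$ and $\sum_ng_n^2=\rho$. Take $\Phi$ from Theorem~\ref{thm:four}, put $u=\Phi/f$ where $f>0$ and $u=0$ elsewhere, and define
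\[
D=\sum_{k=1}^4u_kD_0u_k^*=\sum_{k,n}|g_nu_k\rangle\langle g_nu_k|.
\]
Since $0\leq D_0\leq1$ and $\sum_k|u_k|^2\leq1$, we have $0\leq D\leq1$. Each $g_nu=g_n\Phi/\max(|g_n|,|\Phi|)$ is a Lipschitz function of $(g_n,\Phi)$ and hence belongs to $H^1$. The density of $D$ is $\rho$, and its current is $\rho\J(u)=\jp$ by Eq.~\eqref{eq:product}. Finally, $f|\nabla u|\leq|\nabla\Phi|$ on $\{f>0\}$, so $T[D]\leq2T[D_0]+\|\nabla\Phi\|_2^2$. This proves the upper bound.
\end{proof}

\section{Three orbitals}
\label{sec:three}

\subsection{Failure of representability}

For an open cube $Q$ and $\bv\in C_c^\infty(Q;\RR^3)$, let
\begin{equation}
t_Q(\bv)=\inf\Bigl\{\int_Q|\nabla u|^2\dr:\ u\in H^1(Q;\CC^3),\ |u|=1,\ \J(u)=\bv\Bigr\},
\end{equation}
where the infimum of the empty set is $+\infty$. The following lemma is proved in Appendix~\ref{app:three}.

\begin{lemma}\label{lem:unbounded}
For every open cube $Q$ and every $0<\varrho\leq1$, the functional $t_Q$ is unbounded on
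\[
\mathcal V=\{\bv\in C_c^\infty(Q;\RR^3):|\bv|<\varrho,\ |\nabla\times\bv|<\varrho\}.
\]
\end{lemma}

\begin{theorem}\label{thm:three}
For every $N\geq1$, there is a pair with $\int\rho=N$ and $\En[\rho,\jp]<\infty$ that no $\Phi\in H^1(\RR^3;\CC^3)$ reproduces. One can take $\sqrt\rho\in C_c^\infty$, with $\jp$ and $\nabla\times\jp$ continuous and smooth away from one point. In particular, the restrictions $N\geq2$ and $N\geq4$ in Theorem~\ref{thm:main} are sharp.
\end{theorem}

\begin{proof}
Choose $\rho$ of integral $N$ with $\sqrt\rho\in C_c^\infty$ and $\rho=1$ on a small ball. Take disjoint cubes $Q_n$ in this ball that shrink to its center. By Lemma~\ref{lem:unbounded}, there are $\bv_n\in C_c^\infty(Q_n)$ with $|\bv_n|,|\nabla\times\bv_n|<1/n$ and $t_{Q_n}(\bv_n)>n$. Set $\jp=\sum_n\bv_n$. Its curl is continuous, has compact support, and has integral zero, so $\En<\infty$ by (A2). A map $\Phi$ reproducing the pair would satisfy $\int_{Q_n}|\nabla\Phi|^2>n$ for every $n$.

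A determinant with $N\leq3$, or a one-particle pure state, would give such a $\Phi$ after appending zero components.
\end{proof}

\subsection{A differentiable vorticity}

The preceding vorticity is only continuous. Under the hypotheses of Lieb and Schrader, three orbitals do suffice, and they have the single-valued phases required in Ref.~\cite{LS}.

\begin{theorem}\label{thm:LS}
Let $\sqrt\rho\in H^1$, $\int\rho=3$, and $\jp=\rho\bv$ with $\int\rho|\bv|^2<\infty$. Suppose that $\bv$ and $\bnu=\nabla\times\bv$ are continuously differentiable and that, for some $A,\delta>0$,
\[
|\bnu|+|\nabla\bnu|\leq A\prod_{k=1}^3(1+r_k^2)^{-(1+\delta)/2}.
\]
Then $(\rho,\jp)$ belongs to a three-particle Slater determinant of finite kinetic energy whose orbitals have globally defined $C^1$ phases.
\end{theorem}

\begin{proof}
Define $\ba=(a_1,a_2,0)$ by
\[
a_1=\int_0^{r_3}\nu_2(r_1,r_2,t)\,\mathrm dt-\int_0^{r_2}\nu_3(r_1,t,0)\,\mathrm dt,\qquad a_2=-\int_0^{r_3}\nu_1(r_1,r_2,t)\,\mathrm dt.
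\]
Then $\ba$ and $\nabla\ba$ are bounded, and $\nabla\times\ba=\bnu$ because $\nabla\cdot\bnu=0$. These properties survive if we add $b\arctan r_k+c_k$ to $a_k$ for $k=1,2$. For all but countably many $b$, this makes $\partial_ka_k\neq0$ a.e. Fix such a $b$, and choose $c_k$ so that $\int\rho a_k=0$.

Write $\bv=\ba+\nabla\theta$, so that $\sqrt\rho\,\nabla\theta\in L^2$. With $L=12\sup|\ba|$, put $\eta_k=\frac13+a_k/L$ for $k=1,2$ and $\eta_3=1-\eta_1-\eta_2$. Each $\eta_k$ is at least $\frac16$. The orbitals
\[
(\phi_1,\phi_2,\phi_3)=\sqrt\rho\;\rme^{\rmi\theta-\rmi L(r_1+r_2)/3}\bigl(\sqrt{\eta_1}\,\rme^{\rmi Lr_1},\ \sqrt{\eta_2}\,\rme^{\rmi Lr_2},\ \sqrt{\eta_3}\bigr)
\]
are normalized and belong to $H^1$. Their density is $\rho$ and their current is $\rho(\nabla\theta+\ba)=\jp$. Lemma~\ref{lem:phases} makes them orthogonal.
\end{proof}

\section{Discussion}
\label{sec:discussion}

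Theorem~\ref{thm:main} identifies the domain of the constrained-search functional of CDFT. For $N\geq2$, the pure-state and mixed-state functionals have the same domain, which answers the question raised in Refs.~\cite{CLT,CLPT}. For $N\geq4$, the ordinary Kohn--Sham kinetic energy has this domain as well, so fractional occupations add no new pairs. For $N\leq3$ they do.

The Hardy condition is usually easy to verify. A function $g$ of integral zero lies in $\Hardy$ if $\int|g|\log(2+r+|g|)\dr<\infty$~\cite{BGS}, and an integrable curl of an integrable field always has integral zero. In place of Eq.~\eqref{eq:TKH}, it therefore suffices that
\begin{equation}
\int|\nabla\times\jp|\,\log\bigl(2+r+|\nabla\times\jp|\bigr)\dr<\infty.
\end{equation}

For electrons with spin and prescribed spin-summed $\rho$ and $\jp$, the proof of Theorem~\ref{thm:necessary} is unchanged, and fully polarized states give sufficiency. If the determinant may contain general two-component spinors, every $N\geq2$ is covered: take $M=2N$ in Theorem~\ref{thm:orthonormal} and use the spinors $(\chi_{2k-1},\chi_{2k})/\sqrt2$. Closed-shell determinants reproduce all pairs with $\En<\infty$ exactly when the even number $N$ is at least eight.

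Some questions remain. The bound~\eqref{eq:twosided} concerns mixed states. For pure states and determinants we obtain a finite kinetic energy but no estimate, because (A6) does not control the phases in $H^1$. We also do not describe the smaller sets of pairs that belong to determinants with $N\leq3$.

\appendix

\section{Results from analysis}
\label{app:facts}

We use the following published results. Functions are defined on $\RR^3$ unless stated otherwise.

\begin{enumerate}
\item[(A1)] For real $a,b\in H^1$, one has $\|\nabla a\times\nabla b\|_{\Hardy}\leq C\|\nabla a\|_2\|\nabla b\|_2$~\cite{CLMS}.

\item[(A2)] The space $\Hardy$ is a Banach space, continuously embedded in $L^1$, on which the Riesz transforms are bounded. It contains every bounded, compactly supported function of integral zero~\cite{Stein93}.

\item[(A3)] If $w\in L^1$ and $\nabla w\in\Hardy$, then there is a $g\geq0$ with $\|g\|_1\leq C\|\nabla w\|_{\Hardy}$ such that
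\begin{equation}
|w(\br)-w(\bs)|\leq|\br-\bs|\,\bigl(g(\br)+g(\bs)\bigr) \label{eq:hajlasz}
\end{equation}
for all $\br,\bs$ outside a null set (Koskela and Saksman~\cite{KS}).

\item[(A4)] A function $w\in L^2$ belongs to $H^1$ if and only if Eq.~\eqref{eq:hajlasz} holds, outside a null set, for some $g\in L^2$. The least such $\|g\|_2$ is comparable to $\|\nabla w\|_2$ (Haj{\l}asz~\cite{Hajlasz}).

\item[(A5)] If $w\in H^1_{\mathrm{loc}}$ is real and $A\subset\RR$ is a Borel null set, then $\nabla w=0$ a.e.\ on $w^{-1}(A)$ (Ref.~\cite{LiebLoss}, Theorem~6.19). In particular, two Sobolev functions have the same gradient a.e.\ on the set where they agree.

\item[(A6)] For complex $g_1,\dots,g_n\in L^1([0,1])$, there is a real $\sigma\in C^\infty([0,1])$ with $\int_0^1\rme^{\rmi\sigma}g_l=0$ for all $l$ (Lazarev and Lieb~\cite{LL}).

\item[(A7)] If $0\leq D\leq1$ has density $\rho$, then $\int\rho^{5/3}\leq C\,T[D]$~\cite{LT}. If $\sqrt\rho\in H^1$, then there is an operator $0\leq D_0\leq1$ with density $\rho$ and $T[D_0]\leq C\int(\rho^{5/3}+|\nabla\sqrt\rho|^2)$ (Lewin, Lieb, and Seiringer~\cite{LLS}, Theorem~3).
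\end{enumerate}

\section{Proof of Theorem~\ref{thm:extension}}
\label{app:extension}

By scaling, we may take $\lambda=1$. Let $\Omega=\RR^3\setminus E$ and $d(\br)=\min\{1,\operatorname{dist}(\br,E)\}$, with $d=1$ if $E$ is empty. The hypotheses imply $|\bv'-\bv|\leq2d$.

We first smooth $U$ on $\Omega$. We then superpose a small, rapid oscillation in each of the three complex directions orthogonal to the first column, one for each Cartesian coordinate. Finally, we displace the oscillating curves along their normals. As in Weinstein's Lagrangian neighborhood theorem~\cite{Weinstein}, the equation for this displacement contains no derivatives of the unknown.

\subsection{Smoothing}

Fix a small universal $c_0>0$. A subdivided Whitney decomposition~\cite{Stein70} provides a smooth partition of unity $\{\chi_a\}$ on $\Omega$, with bounded overlap, and points $\br_a\in\Omega$ such that
\[
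|\br-\br_a|\leq c_0d(\br)\ \text{ on }\operatorname{supp}\chi_a,\qquad|\nabla^m\chi_a|\leq Cd^{-m}\quad(m\leq2).
\]
The smooth function $\delta=\sum_a\chi_ad(\br_a)$ satisfies $d/2\leq\delta\leq2d$, $|\nabla\delta|\leq C$, and $|\nabla^2\delta|\leq C/d$. Put
\[
U_a(\br)=\rme^{\rmi\bv(\br_a)\cdot(\br-\br_a)}U(\br_a),\qquad W=\sum_a\chi_aU_a.
\]
On $\operatorname{supp}\chi_a$, the difference $|U_a-U|$ is at most an absolute constant times $c_0d$. For small $c_0$, Gram--Schmidt orthonormalization of the columns of $W$ therefore gives a smooth map $V:\Omega\to\mathrm U(4)$. Using $\sum_a\nabla\chi_a=0$ and $\sum_a\nabla^2\chi_a=0$, we obtain
\begin{equation}
|V-U|\leq Cd,\qquad|\nabla V|\leq C,\qquad|\nabla^2V|\leq C/d. \label{eq:V}
\end{equation}
Its first column is $w/|w|$, where $w=\sum_a\chi_au_a$, $u_a=U_ae_0$, and $|w|\geq\frac12$.

We claim that the remaining error $\mathbf b=\bv'-\J(Ve_0)$ is locally Lipschitz on $\Omega$, with
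\begin{equation}
|\mathbf b|\leq Cd,\qquad|\nabla\mathbf b|\leq C. \label{eq:b}
\end{equation}
The unit vector $u=Ue_0$ satisfies $\ip{u}{\nabla u}=\rmi\bv$ a.e., and both $u$ and $\bv$ are 1-Lipschitz. Integration along the segment from $\br$ to $\bs$ gives
\[
\ip{u(\br)}{u(\bs)}=1+\rmi\bv(\br)\cdot(\bs-\br)+O(|\br-\bs|^2),
\]
first for almost all pairs and then for all pairs by continuity. Where the supports of $\chi_a$ and $\chi_b$ meet, it follows that
\[
\ip{u_a}{u_b}=1+O(d^2),\qquad\nabla\ip{u_a}{u_b}=\rmi\bigl(\bv(\br_b)-\bv(\br_a)\bigr)\ip{u_a}{u_b}=O(d).
\]
Direct differentiation of $w$ gives
\[
\J(Ve_0)-\bv=|w|^{-2}\sum_{a,b}\chi_a\Bigl[\Im\ip{u_a}{u_b}\,\nabla\chi_b+\chi_b\bigl(\bv(\br_b)-\bv\bigr)\Re\ip{u_a}{u_b}\Bigr].
\]
Each term is $O(d)$ and has gradient $O(1)$. This proves Eq.~\eqref{eq:b}.

\subsection{A self-similar family of closed curves}

Choose a real $\zeta\in C_c^\infty((\frac12,2))$ with $\sum_{m\in\mathbb Z}\zeta(2^{-m}\ell)^2=1$ for all $\ell>0$. For $\ell>0$ and $t\in\RR$, define
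\begin{gather*}
y(\ell,t)=\sum_{m\in\mathbb Z}\zeta(2^{-m}\ell)\cos(2^{-m}t),\qquad\tau=y^2-\tfrac12+\rmi y,\\
\gamma(\ell,t)=\int_0^t\tau(\ell,t')\,\mathrm dt',\qquad S(\ell,t)=\int_0^t\Im(\gamma^*\tau)(\ell,t')\,\mathrm dt'.
\end{gather*}
Note that $|\tau|^2=y^4+\frac14\geq\frac14$.

For $\frac12<\ell<4$, the function $\tau$ is even and $8\pi$-periodic in $t$. It has mean zero, since $y$ has mean zero and $y^2$ has mean $\frac12$. Thus $\gamma$ is periodic and odd. Then $\Im(\gamma^*\tau)$ is periodic and odd, so $S$ is periodic too. Under $(\ell,t)\mapsto(2\ell,2t)$, the functions $\gamma$ and $S$ are multiplied by $2$ and $4$, respectively. For every multi-index $\alpha$, we conclude that
\begin{equation}
|\partial^\alpha\gamma|\leq C_\alpha\ell^{1-|\alpha|},\qquad|\partial^\alpha S|\leq C_\alpha\ell^{2-|\alpha|} \label{eq:curves}
\end{equation}
for all $\ell>0$ and $t\in\RR$.

\subsection{Correction of the current}

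Let $\varepsilon>0$ be small. Until it is fixed below, all constants are independent of $\varepsilon$. Put $\ell=\varepsilon^3\delta(\br)$, so that $|\nabla\ell|+\ell|\nabla^2\ell|\leq C\varepsilon^3$. A subscript $k\in\{1,2,3\}$ on $\gamma$, $\tau$, $S$, or one of their partial derivatives means evaluation at $(\ell(\br),r_k)$. For a locally Lipschitz $\beta:\Omega\to\RR^3$ with $|\beta|\leq1$, set
\begin{equation}
z_k=\varepsilon^{-2}(\gamma_k+\rmi\ell\beta_k\tau_k),\qquad\vartheta=-\varepsilon^{-4}\sum_k\bigl(S_k+\ell\beta_k\Re(\gamma_k^*\tau_k)\bigr).
\end{equation}
Then $|z|\leq C\varepsilon d$. For small $z\in\CC^3$, let $R(z)\in\mathrm U(4)$ be smooth in $z$, with $R(0)=I$ and first column $n(z)=(\sqrt{1-|z|^2},z)$. Such a matrix is obtained by the Gram--Schmidt process. Our ansatz on $\Omega$ is
\begin{equation}
U'=\rme^{\rmi\vartheta}\,V R(z).
\end{equation}
Its current is
\begin{equation}
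\J(U'e_0)=\nabla\vartheta+\J(z)+\J(Ve_0)+\mathbf p(\br,z), \label{eq:JU}
\end{equation}
where
\[
\mathbf p(\br,z)=\Im\ip{n(z)}{V^\dag(\nabla V)n(z)}-\Im\ip{e_0}{V^\dag(\nabla V)e_0}.
\]
By Eq.~\eqref{eq:V}, we have $|\mathbf p|\leq C|z|$, $|\partial_z\mathbf p|\leq C$, and $|\partial_\br\mathbf p|\leq C|z|/d$.

For complex functions $a$ and $b$,
\[
\J(a+b)=\J(a)+\J(b)+2\Im(b^*\nabla a)+\nabla\Im(a^*b).
\]
Apply this with $a=\gamma_k$ and $b=\rmi\ell\beta_k\tau_k$. Use $\nabla\gamma_k=\tau_k\be_k+(\partial_\ell\gamma)_k\nabla\ell$, where $\be_k$ is the $k$th Cartesian unit vector, and $\partial_tS=\Im(\gamma^*\tau)$. The result is
\begin{equation}
\frac{\varepsilon^4}{\ell}\bigl(\nabla\vartheta+\J(z)\bigr)=\sum_k\Bigl[-2|\tau_k|^2\beta_k\be_k+q_k\nabla\ell+\ell\beta_k^2\Im(\tau_k^*\nabla\tau_k)\Bigr], \label{eq:Jz}
\end{equation}
with
\[
q_k=\ell^{-1}\bigl[\Im(\gamma^*\partial_\ell\gamma)-\partial_\ell S\bigr]_k-2\beta_k\bigl[\Re(\tau^*\partial_\ell\gamma)\bigr]_k.
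\]
No derivative of $\beta$ appears. Since $\varepsilon^4/\ell=\varepsilon/\delta$, Eqs.~\eqref{eq:JU} and~\eqref{eq:Jz} show that $\J(U'e_0)=\bv'$ is equivalent to the pointwise equation $\beta=\mathcal F(\br,\beta)$, where
\[
\mathcal F_m(\br,\beta)=\frac{\be_m}{2|\tau_m|^2}\cdot\Bigl(\sum_k\bigl[q_k\nabla\ell+\ell\beta_k^2\Im(\tau_k^*\nabla\tau_k)\bigr]+\frac{\varepsilon}{\delta}\bigl[\mathbf p(\br,z)-\mathbf b\bigr]\Bigr).
\]

Now regard $\beta$ as an independent variable with $|\beta|\leq1$. By Eq.~\eqref{eq:curves}, the quantities $q_k$, $\ell\Im(\tau_k^*\nabla\tau_k)$, and $|\tau_k|^{-2}$ are bounded, and so are their derivatives $\partial_\beta$ and $\ell\,\partial_\br$. Also $|\partial_\br z|\leq C\varepsilon^{-2}$ and $|\partial_\beta z|\leq C\varepsilon d$. Together with Eq.~\eqref{eq:b} and the bounds on $\ell$ and $\mathbf p$, this gives
\[
|\mathcal F|+\ell\,|\partial_\br\mathcal F|\leq C_1(\varepsilon+|\beta|^2),\qquad|\partial_\beta\mathcal F|\leq C_1(\varepsilon+|\beta|)
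\]
with a universal $C_1$. For small $\varepsilon$, the map $\mathcal F(\br,\cdot)$ sends the ball $|\beta|\leq2C_1\varepsilon$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point $\beta(\br)$ is locally Lipschitz and satisfies $|\beta|+\ell|\nabla\beta|\leq C\varepsilon$. With this choice, $\J(U'e_0)=\bv'$ a.e.\ on $\Omega$, and
\[
\nabla z_k=\varepsilon^{-2}\bigl(\tau_k\be_k+O(\varepsilon)\bigr).
\]

In particular, $|\bc\cdot\nabla z|\geq\varepsilon^{-2}/4$ for every unit vector $\bc$. The projection associated with $U'e_0$ is $Vn(z)n(z)^\dag V^\dag$. The map $z\mapsto n(z)n(z)^\dag$ is an immersion near $z=0$, and $|\nabla V|\leq C$. Hence $U'e_0$ is nondegenerate on $\Omega$ if $\varepsilon$ is small enough.

We now fix such a universal $\varepsilon$. Then $|U'-U|\leq Cd$ and $|\nabla U'|\leq C$ on $\Omega$. Set $U'=U$ on $E$. If the segment from $\br$ to $\bs$ avoids $E$, the gradient bound gives $|U'(\br)-U'(\bs)|\leq C|\br-\bs|$. Otherwise $d(\br),d(\bs)\leq|\br-\bs|$, and the same estimate follows by comparison with $U$. Thus $\Lip U'\leq C$. By (A5), $\J(U'e_0)=\J(Ue_0)=\bv=\bv'$ a.e.\ on $E$. This completes the proof. \qed

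\section{Proof of Lemma~\ref{lem:unbounded}}
\label{app:three}

We show that a small oscillation of the vorticity $\bnu=\nabla\times\bv$ costs an energy proportional to $1/|\bnu|$, and that these costs can be made to accumulate. Testing against oscillations and averaging over their directions are the ideas used by Suragan~\cite{Suragan} for the Jacobian equation. The present problem has more unknowns. It requires the determinant identity~\eqref{eq:det}, an additional shear oscillation, and a different way of summing the costs.

\subsection{An algebraic estimate}

For a complex $3\times3$ matrix $F$, whose columns carry the spatial index, write $F^*\times F$ for the cross product in the spatial index, summed over the orbital index. Fix $\epsilon,\kappa\in(0,1)$ and $K\geq1$, and put $[x]=(x^2+\epsilon^2)^{1/2}$.

Given $\bnu_0$ with $|\bnu_0|\leq1$, choose a unit vector $\be$ with $\bnu_0=|\bnu_0|\be$. For an integer $m\geq1$, let $\bxi_1,\dots,\bxi_m$ be the unit vectors in the plane $\be^\perp$ at angles $\pi k/m$ from a fixed direction, and let $\bxi_0$ be the one at angle $\pi/(2m)$. No two of these vectors are parallel. Put
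\begin{equation}
\ba_0=\kappa\be,\qquad\ba_k=m^{-1/2}\,\be\times\bxi_k\quad(k\geq1). \label{eq:pattern}
\end{equation}

\begin{lemma}\label{lem:algebra}
There are $\eta\in(0,1)$ and $m$, depending only on $\epsilon$, $\kappa$, and $K$, such that the following holds. If $|F|\leq K$, $\det F=0$, and $\bnu=\Im(F^*\times F)$ satisfies $|\bnu-\bnu_0|\leq\eta^2$, then
\[
\sum_{k=0}^m\ \sup_{0\neq\bc\perp\bxi_k}\frac{(\ba_k\cdot\bc)^2}{|F\bc|^2+\eta^2|\bc|^2}\geq\frac1{[|\bnu_0|]},
\]
where $\bc$ ranges over real vectors.
\end{lemma}

\begin{proof}
Let $g=\Re F^\dag F$. The imaginary part of $F^\dag F$ is antisymmetric with axial vector $\bnu/2$, so
\begin{equation}
0=\det F^\dag F=\det g-\tfrac14\,\bnu\cdot g\bnu. \label{eq:det}
\end{equation}
With $g'=g+\eta^2I$, the denominator in the lemma is $\bc\cdot g'\bc$. Equation~\eqref{eq:det} gives
\[
\det g'\leq\tfrac14|\bnu_0|^2\,\be\cdot g'\be+C_K\eta^2,
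\]
where $C_K$ depends only on $K$.

If $\be\cdot g'\be\leq\kappa^2\epsilon$, the term $k=0$ with $\bc=\be$ is at least $1/\epsilon$, and we are done. Otherwise, consider the quadratic form
\[
\hat g(\mathbf y)=\min_{t\in\RR}\,(\mathbf y+t\be)\cdot g'(\mathbf y+t\be),\qquad\mathbf y\in\be^\perp.
\]
Its eigenvalues lie in $[\eta^2,K^2+1]$, and
\[
\det\hat g=\frac{\det g'}{\be\cdot g'\be}\leq\frac{|\bnu_0|^2}4+\frac{C_K\eta^2}{\kappa^2\epsilon}\leq\frac{[|\bnu_0|]^2}4
\]
once $\eta$ is small. Taking $\bc=\be\times\bxi_k+t\be$, we see that the terms with $k\geq1$ add up to at least $m^{-1}\sum_k1/\hat g(\be\times\bxi_k)$. As $m\to\infty$, this Riemann sum tends to the angular mean $(\det\hat g)^{-1/2}\geq2/[|\bnu_0|]$. The convergence is uniform over forms with eigenvalues in the stated range, so a fixed large $m$ suffices.
\end{proof}

\subsection{An almost extremal field and its perturbation}

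Suppose, to the contrary, that $t_Q\leq B<\infty$ on $\mathcal V$. Let $\theta$ be the even function with $\theta(0)=\theta'(0)=0$ and $\theta''(x)=1/(20[x])$. Then $\Theta(\bnu)=\theta(|\bnu|)$ is smooth and nonnegative. Since $\theta'(x)=\operatorname{arsinh}(x/\epsilon)/20$, we can choose $\epsilon$, then $\kappa$, and then $K$ so that
\begin{equation}
\theta(\varrho/2)|Q|\geq2(B+1),\qquad\kappa^2\frac{\theta'(x)}x\leq\theta''(x)\quad(0<x\leq1),\qquad\frac B{K^2}\leq\frac{\epsilon|Q|}{100}. \label{eq:parameters}
\end{equation}
Take $\eta$ and $m$ from Lemma~\ref{lem:algebra}. Let $\delta>0$ be small, depending only on the parameters chosen so far.

The functional
\[
I(\bv)=t_Q(\bv)-\int_Q\Theta(\nabla\times\bv)\dr
\]
satisfies $0=I(0)\leq\sup_{\mathcal V}I\leq B$. Choose $\bv\in\mathcal V$ with
\begin{equation}
I(\bv)>\sup_{\mathcal V}I-\min\{1,\delta^2|Q|/100\}, \label{eq:almost}
\end{equation}
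and let $\bnu=\nabla\times\bv$. Then $\int_Q\Theta(\bnu)\leq B+1$. By Eq.~\eqref{eq:parameters}, the open subset of $Q$ where $|\bnu|<\varrho/2$ has measure at least $|Q|/2$.

Inside this subset, choose finitely many disjoint open cubes $Q_i$ of total volume at least $|Q|/3$. Take them so small that $|\bnu-\bnu_i|\leq\min\{\eta^2,\delta\}$ on $Q_i$, where $\bnu_i$ is the value at the center. Write $x_i=|\bnu_i|$, so that $\epsilon\leq[x_i]\leq2$. Choose $\zeta_i\in C_c^\infty(Q_i;[0,1])$ equal to one on an open cube $Q_i'$, with $\sum_i|Q_i\setminus Q_i'|\leq\epsilon|Q|/100$.

On $Q_i$, let $\be$, $\bxi_k$, and $\ba_k$ be the vectors of Eq.~\eqref{eq:pattern} for $\bnu_0=\bnu_i$, and define
\[
\bv_n=\bv+\frac{\sqrt2\,\delta}{n}\,\zeta_i\sum_{k=0}^m\ba_k\sin(n\bxi_k\cdot\br).
\]
Set $\bv_n=\bv$ outside the cubes. With $\chi_{kn}=\sqrt2\cos(n\bxi_k\cdot\br)$, we have
\begin{equation}
\nabla\times\bv_n=\bnu+\delta\zeta_i\sum_k\chi_{kn}\,\bxi_k\times\ba_k+O(1/n)\qquad\text{on }Q_i. \label{eq:nun}
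\end{equation}
Thus $\bv_n\in\mathcal V$ for small $\delta$ and large $n$. As $n\to\infty$, we have $\chi_{kn}\to0$ and $\chi_{kn}\chi_{ln}\to\delta_{kl}$ weakly-$*$ in $L^\infty$.

For $k\geq1$, we have $\bxi_k\times\ba_k=m^{-1/2}\be$, whereas $\bxi_0\times\ba_0$ is orthogonal to $\be$ and has length $\kappa$. The Hessian of $\Theta$ at $\bnu_i$ has the eigenvalue $\theta''(x_i)$ along $\be$ and $\theta'(x_i)/x_i$ on $\be^\perp$, the latter being read as $\theta''(0)$ if $x_i=0$. Taylor's formula and Eq.~\eqref{eq:parameters} give
\begin{equation}
\limsup_n\int_Q\bigl[\Theta(\nabla\times\bv_n)-\Theta(\bnu)\bigr]\dr\leq\sum_i|Q_i|\bigl(\delta^2\theta''(x_i)+C'\delta^3\bigr)\leq\sum_i\frac{\delta^2|Q_i|}{10[x_i]}. \label{eq:penalty}
\end{equation}
Here $C'$ depends only on $\epsilon$ and $m$, and the last step holds for small $\delta$.

\subsection{The increase in energy}

Choose $u_n$ admissible for $t_Q(\bv_n)$, with energy at most $t_Q(\bv_n)+1/n$. We pass to subsequences without comment. Then $u_n\to u$ weakly in $H^1(Q)$ and strongly in $L^2(Q)$. The limit satisfies $|u|=1$, $\J(u)=\bv$, and $\int_Q|\nabla u|^2\leq B$.

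Let $y_n=u_n-u$. The measures $|\nabla y_n|^2\dr$ converge vaguely on $Q$ to a finite measure. Denote the density of its absolutely continuous part by $\mu$. Then
\begin{equation}
\liminf_nt_Q(\bv_n)\geq t_Q(\bv)+\int_Q\mu\dr. \label{eq:defect}
\end{equation}

We bound $\mu$ from below on $Q_i'$. If $\bc\perp\bxi_k$, then $\chi_{kn}\,\bc\cdot\nabla y_n=\bc\cdot\nabla(\chi_{kn}y_n)\to0$ in the sense of distributions. The weak $L^2$ limit of $\chi_{kn}\nabla y_n$ therefore has the form $b_k\otimes\bxi_k$, with $b_k\in L^2(Q_i';\CC^3)$. Expanding $|\nabla y_n-\sum_k\chi_{kn}b_k\otimes\bxi_k|^2\geq0$ and passing to the limit gives
\begin{equation}
\sum_k|b_k|^2\leq\mu\qquad\text{a.e.} \label{eq:bessel}
\end{equation}
Moreover, $\ip{u}{\nabla y_n}=\rmi(\bv_n-\bv)-\ip{y_n}{\nabla u_n}\to0$ in $L^1$, so $\ip{u}{b_k}=0$.

Let $F=\nabla u-\rmi u\otimes\bv$ be the component of $\nabla u$ orthogonal to $u$. Then $|F|\leq|\nabla u|$, and $\Im(F^*\times F)=\bnu$ by Eq.~\eqref{eq:curl}. The columns of $F$ lie in the two-dimensional space $u^\perp\subset\CC^3$, so $\det F=0$. This is the only place where the number of orbitals enters.

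Equation~\eqref{eq:curl} also gives
\[
\nabla\times\bv_n-\bnu=2\Im(\nabla u^*\times\nabla y_n)+\Im(\nabla y_n^*\times\nabla y_n).
\]
Multiply by $\chi_{kn}$, use Eq.~\eqref{eq:nun}, and let $n\to\infty$. The contribution of the last term is a measure dominated by a constant times the limit of $|\nabla y_n|^2\dr$. Taking absolutely continuous parts and using $\ip{u}{b_k}=0$, we find
\[
\bigl|\bxi_k\times\bigl(\delta\ba_k+2\Im\ip{F}{b_k}\bigr)\bigr|\leq C\mu\qquad\text{a.e.\ on }Q_i'.
\]
For $\bc\perp\bxi_k$, this implies
\[
\delta|\ba_k\cdot\bc|\leq2|F\bc||b_k|+C|\bc|\mu\leq\bigl(|F\bc|^2+\eta^2|\bc|^2\bigr)^{1/2}\bigl(4|b_k|^2+C^2\mu^2/\eta^2\bigr)^{1/2}.
\]
Square this inequality, take the supremum over $\bc$, and sum over $k$. Where $|\nabla u|\leq K$, Lemma~\ref{lem:algebra} and Eq.~\eqref{eq:bessel} yield
\[
\frac{\delta^2}{[x_i]}\leq4\mu+C''\mu^2,\qquad C''=\frac{C^2(m+1)}{\eta^2}.
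\]
We may assume that $\delta^2\leq5\epsilon/C''$. Considering the cases $\mu\leq1/C''$ and $\mu>1/C''$ separately, we obtain
\begin{equation}
\mu\geq\frac{\delta^2}{5[x_i]}\qquad\text{a.e.\ on }Q_i'\cap\{|\nabla u|\leq K\}. \label{eq:mu}
\end{equation}

By Chebyshev's inequality and Eq.~\eqref{eq:parameters}, the part of $\bigcup_iQ_i$ not covered by Eq.~\eqref{eq:mu} has measure at most $\epsilon|Q|/50$. Combining Eqs.~\eqref{eq:penalty}, \eqref{eq:defect}, and~\eqref{eq:mu}, we arrive at
\[
\liminf_nI(\bv_n)-I(\bv)\geq\sum_i\frac{\delta^2|Q_i|}{10[x_i]}-\frac{\delta^2}{5\epsilon}\,\frac{\epsilon|Q|}{50}\geq\Bigl(\frac1{60}-\frac1{250}\Bigr)\delta^2|Q|>\frac{\delta^2|Q|}{100}.
\]
This contradicts Eq.~\eqref{eq:almost} and proves Lemma~\ref{lem:unbounded}. \qed

\end{document}
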